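\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cK{{\mathcal K}}
\def\G{\Gamma}
\def\g{\gamma}
\def\nb{\nabla}
\def\ve{\varepsilon}
\def\Tr{{\rm Tr}}
\def\Ker{{\rm Ker}\,}
\def\vol{{\rm vol}}
\def\wt{\widetilde}

\begin{document}

\title{Chern's conjecture and locally conformally Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Chern's conjecture for locally conformally Hessian manifolds: if the universal cover of a closed affine manifold carries a Hessian metric on which the fundamental group acts by homotheties, then the Euler characteristic vanishes, and so do all the $L^2$-Betti numbers. For such a metric the Hodge theorem and the Bochner formula hold in two differently weighted $L^2$-spaces, and cannot be applied to the same form. We overcome this by showing that the von Neumann dimension of the space of harmonic forms does not depend on the weight. As an application, a closed statistical manifold of constant positive curvature is either diffeomorphic to a spherical space form or $L^2$-acyclic.
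\end{abstract}

\maketitle

\section*{Introduction}

An affine manifold is a manifold with a flat torsion-free connection on its tangent bundle. Around 1955 Chern conjectured that a closed affine manifold has Euler characteristic zero. Since the connection need not preserve a metric, the Gauss--Bonnet formula says nothing about it, and Smillie's examples~\cite{Smillie} show that the absence of torsion has to be used. The conjecture was proved for surfaces by Benz\'ecri~\cite{Benzecri} and Milnor~\cite{Milnor}, for complete manifolds by Kostant and Sullivan~\cite{KS}, for amenable holonomy by Hirsch and Thurston~\cite{HT}, for compact quotients of products of hyperbolic planes by Bucher and Gelander~\cite{BG}, and in the presence of a parallel volume form by Klingler~\cite{Klingler}.

\medskip

It is also known for the two classical kinds of affine manifolds that come with a compatible metric structure. The first are the Hessian manifolds, the real counterparts of K\"ahler manifolds (see Liu~\cite{Liu}). The second are the similarity manifolds, which were classified by Fried~\cite{Fried}. Their common generalization is the class of \emph{locally conformally Hessian} manifolds, studied by Osipov~\cite{Osipov}, whose universal cover carries a Hessian metric that is invariant only up to scale. Osipov's structure theorems require the Lee vector field to be Killing, in which case it has constant length. Without this assumption the methods used for the two classical kinds are not available. The Hessian metric on the cover is incomplete, the cover need not be convex, and the holonomy is not confined to similarities.

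\medskip

In this paper we prove Chern's conjecture for all closed locally conformally Hessian manifolds, in the stronger form that all their $L^2$-Betti numbers vanish (Theorem~\ref{main}). Nothing is assumed about the Lee field, the holonomy, completeness or volume. The conjecture for arbitrary affine manifolds remains open, and we do not obtain a classification in our class.

The Hodge theory of Hessian metrics goes back to Koszul~\cite{Koszul} and Shima~\cite{Shima}. It was developed on complete manifolds by Akagawa~\cite{Akagawa}, and recently applied to convex projective manifolds by Tamburelli~\cite{Tamburelli}. It provides a first order system $du=Pu=0$ whose solutions represent cohomology classes, and a Bochner formula which makes these solutions parallel. When the metric is rescaled by the fundamental group, the first statement holds for one rate of growth of $u$ and the second for another. The two are reconciled by letting the rate be a complex parameter. The von Neumann dimension of the solution space is superharmonic in this parameter and invariant under imaginary translations, and therefore constant. Here we rely on the subharmonicity of the Fuglede--Kadison determinant, which goes back to Brown~\cite{Brown}. The invariance of $L^2$-Betti numbers under twisting, which we need for characters only, has been studied for general representations by L\"uck~\cite{Twist}, Boschheidgen and Jaikin-Zapirain~\cite{BJ}, and Kielak and Sun~\cite{KiSun}, under hypotheses on the group. What is essential for us is its analogue for overdetermined elliptic systems.

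\medskip

The paper is organized as follows. In \S1 we fix the definitions and introduce weighted cohomology. In \S2 we give a direct proof of the Bochner identity and determine the two weights. Examples showing the scope of the hypothesis are given in \S3. The main results are proved in \S4. There we also recover Benz\'ecri's theorem, and show that a closed statistical manifold of constant positive curvature with infinite fundamental group is $L^2$-acyclic (Theorem~\ref{stat}).

\section{Locally conformally Hessian manifolds and weighted cohomology}

All manifolds are smooth and connected. For Hilbert $\G$-modules, the dimension $\dim_\G$, the trace $\Tr_\G$ and the $L^2$-Betti numbers we refer to \cite[Ch.~1]{Lueck}.

\subsection{Hessian metrics up to scale}
Let $(M,\nb)$ be an affine manifold of dimension $n$. A Riemannian metric $h$ is \emph{Hessian} if $\nb h$ is totally symmetric. Equivalently, in affine coordinates it is locally of the form $h_{ij}=\partial_i\partial_j\varphi$.

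\begin{defn}[\cite{Osipov}]
A Riemannian metric $g$ on $(M,\nb)$ is \emph{locally conformally Hessian} if there is a closed $1$-form $\theta$, the \emph{Lee form}, such that $\nb g-\theta\otimes g$ is totally symmetric.
\end{defn}

On a cover where $\theta=-da$, the metric $h=e^ag$ is Hessian, and the deck transformations multiply it by constants. Conversely, a Hessian metric on the universal cover with this property is conformal to the lift of a locally conformally Hessian metric on $M$.

\subsection{Weights}\label{weights}
Let $(M,g)$ be any closed Riemannian manifold and $X\to M$ a Galois cover with group $\G$. A \emph{weight} is a smooth function $f:X\to\R$ whose differential is $\G$-invariant, so that
\[
c_f(\g):=\g^*f-f
\]
is a homomorphism $\G\to\R$. For a Hermitian bundle lifted from $M$, we denote by $L^2_f$ the space of complex sections $u$ with $e^fu\in L^2(X,g)$. Multiplication by $e^f$ makes it a Hilbert $\G$-module. The module action differs from pull-back only by a character, so every closed subspace invariant under pull-back is a submodule.

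The \emph{weighted cohomology} of $X$ is the Hilbert $\G$-module
\begin{equation}\label{wcoh}
\overline H{}^q_f=\{u\in L^2_f\Lambda^q\,;\ du=0\}\,\big/\,\overline{dC_c^\infty\Lambda^{q-1}} .
\end{equation}
For $f=0$ its dimension is the $L^2$-Betti number $b^{(2)}_q(X;\G)$, and
\begin{equation}\label{euler}
\chi(M)=\sum_q(-1)^q\,b_q^{(2)}(X;\G),
\end{equation}
by the theorems of Atiyah~\cite{Atiyah} and Dodziuk~\cite{Dodziuk}.

\subsection{Admissible covers}\label{adm}
Let now $(M,\nb,g)$ be closed and locally conformally Hessian. We call a Galois cover $X\to M$ \emph{admissible} if its group $\G$ is infinite, $\theta$ is exact on $X$, and $X$ carries a parallel positive density $|dx|$. The universal cover is admissible. Indeed, it admits a local diffeomorphism to $\R^n$, the developing map, so it is not compact.

On an admissible cover we use only affine charts in which $|dx|$ is the Lebesgue density. We write $h=e^ag$ for the Hessian metric and set
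\begin{equation}\label{mu}
\mu:=\det(h_{ij})\,|dx|=\vol_h^2/|dx|=e^b\,\vol_g .
\end{equation}
Deck transformations multiply $h$ and $|dx|$ by constants, so $a$ and $b$ are weights. For a covariant tensor $u$ of degree $q$ one has
\begin{equation}\label{wq}
|u|_h^2\,\mu=|u|_g^2\,e^{2w_q}\,\vol_g,\qquad\text{where}\quad w_q:=\tfrac12(b-qa).
\end{equation}

\section{A Bochner identity for Hessian metrics}

In \S\S\ref{minors}--\ref{parts}, $X$ is any affine manifold with a parallel density $|dx|$ and a Hessian metric $h$, and $\mu=\det(h_{ij})|dx|$. Scalar products are those of $h$, and repeated indices are summed. In an affine chart let $e^i$ be exterior multiplication by $dx^i$ and $\iota^i$ its pointwise adjoint, so that
\begin{equation}\label{car}
\iota^ie^j+e^j\iota^i=h^{ij}.
\end{equation}
Then $d=e^i\partial_i$, where $\partial_i$ differentiates the coefficients of a form. We define
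\[
P:=\iota^i\partial_i .
\]
This is the contraction of $\nb u$ with $h^{-1}$, so it does not depend on the chart.

\subsection{Minors of the metric}\label{minors}
The Hessian condition is used only in the following lemma.

\begin{lem}\label{div}
Let $\alpha$ and $\beta$ be forms with constant coefficients in an affine chart, of degrees $k-1$ and $k$. Then
\[
\partial_i\big(\det h\,\langle dx^i\wedge\alpha,\beta\rangle\big)=0 .
\]
\end{lem}

\begin{proof}
Locally $h_{ij}=\partial_i\xi_j$ with $\xi_j=\partial_j\varphi$. Hence $\langle dx^i,d\xi_j\rangle=\delta^i_j$ and $d\xi_1\wedge\dots\wedge d\xi_n=\det h\,dx^1\wedge\dots\wedge dx^n$. We may assume $\beta=dx^J$ for an increasing multi-index $J$, with complement $J'$. Expanding a $k$-form $\eta$ in the basis $d\xi_K$, one finds
\[
\eta\wedge d\xi_{J'}=\pm\det h\,\langle\eta,dx^J\rangle\,dx^1\wedge\dots\wedge dx^n,
\]
with a sign depending only on $J$. Take $\eta=dx^i\wedge\alpha$. The divergence in the statement is then, up to sign, the coefficient of $d(\alpha\wedge d\xi_{J'})=0$.
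\end{proof}

\subsection{Integration by parts}\label{parts}

\begin{prop}\label{bochner}
Let $u$ be a smooth $q$-form on $X$.
\begin{enumerate}
\item For every $(q-1)$-form $v$ with compact support,
\[
\int_X\langle dv,u\rangle\,\mu=-\int_X\langle v,Pu\rangle\,\mu .
\]
\item If $u$ has compact support, then
\[
\int_X|\nb u|^2\,\mu=\int_X\big(|du|^2+|Pu|^2\big)\,\mu .
\]
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat real forms. In (1) we may assume that $v$ is supported in a chart. By Lemma~\ref{div},
\begin{align*}
\int\partial_iv_I\;u_J\,\det h\,\langle dx^i\wedge dx^I,dx^J\rangle\,|dx|
&=-\int v_I\;\partial_iu_J\,\det h\,\langle dx^I,\iota^idx^J\rangle\,|dx| ,
\end{align*}
which is the assertion.

For (2) we prove the polarized identity for two $q$-forms $u$ and $v$, with $v$ supported in a chart. The general case follows by a partition of unity. Set
\begin{equation}\label{C}
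C^{ij}_{IJ}:=\det h\,\langle dx^i\wedge dx^I,\,dx^j\wedge dx^J\rangle .
\end{equation}
By Lemma~\ref{div}, $\partial_iC^{ij}_{IJ}=0$ and $\partial_jC^{ij}_{IJ}=0$. Therefore
\[
\int C^{ij}_{IJ}\,\partial_iv_I\,\partial_ju_J\,|dx|
=-\int v_I\,C^{ij}_{IJ}\,\partial_i\partial_ju_J\,|dx|
=\int C^{ij}_{IJ}\,\partial_jv_I\,\partial_iu_J\,|dx| .
\]
The left hand side is $\int\langle dv,du\rangle\,\mu$. On the right hand side we integrate against $\mu$ the function
\begin{align*}
\langle e^i\partial_jv,\,e^j\partial_iu\rangle
&=h^{ij}\langle\partial_jv,\partial_iu\rangle-\langle\iota^j\partial_jv,\,\iota^i\partial_iu\rangle\\
&=\langle\nb v,\nb u\rangle-\langle Pv,Pu\rangle ,
\end{align*}
where we used \eqref{car}.
\end{proof}

If $du=0$ and $Pu=0$, then $d(\psi u)=d\psi\wedge u$, while $P(\psi u)$ is the contraction of $u$ with the gradient of $\psi$. By \eqref{car} and part (2), it follows that
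\begin{equation}\label{cut}
\int_X|\nb(\psi u)|^2\,\mu=\int_X|d\psi|^2\,|u|^2\,\mu
\qquad\text{for all real }\psi\in C_c^\infty(X).
\end{equation}

\subsection{The two weights}
We return to an admissible cover $X$ of a closed locally conformally Hessian manifold. The operator $e^aP$ is the contraction of $\nb$ with $g^{-1}$, hence is $\G$-invariant. So is
\begin{equation}\label{T}
T:=(d,\,e^aP):\ C^\infty\Lambda^q\longrightarrow C^\infty(\Lambda^{q+1}\oplus\Lambda^{q-1}).
\end{equation}
Up to the sign of its second component, $T$ has the principal symbol of $(d,d_g^*)$, which is injective. In particular the distributional solutions of $Tu=0$ are smooth. For a weight $f$ we set
\[
\cK^q_f:=\{u\in L^2_f\Lambda^q\,;\ Tu=0\}.
\]

\begin{prop}\label{two}
For every $q$ one has
\[
\cK^q_{w_q}\cong\overline H{}^q_{w_q}\qquad\text{and}\qquad \cK^q_{w_{q+1}}=0 .
\]
\end{prop}

\begin{proof}
By \eqref{wq}, the scalar product of $L^2_{w_q}\Lambda^q$ is $\int\langle\cdot,\cdot\rangle_h\,\mu$. By Proposition~\ref{bochner}(1), a form in this space is orthogonal to $dC_c^\infty\Lambda^{q-1}$ exactly when $Pu=0$ in the sense of distributions. This proves the first assertion.

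Let $u\in\cK^q_{w_{q+1}}$. As $g$ is complete, there are functions $\psi_R\in C_c^\infty(X)$, with values in $[0,1]$ and equal to $1$ on the $g$-ball of radius $R$ about a base point, such that $|d\psi_R|_g\le C/R$. By \eqref{cut} and \eqref{wq},
\[
\int_X|\nb(\psi_Ru)|_h^2\,\mu=\int_X|d\psi_R|_g^2\,|u|_g^2\,e^{2w_{q+1}}\vol_g=O(R^{-2}).
\]
Hence $\nb u=0$. Thus $\cK^q_{w_{q+1}}$ has finite dimension over $\C$. The complex dimension of a submodule of $L^2(X)$ is $|\G|$ times its $\G$-dimension, as one sees by computing the trace of the orthogonal projection over the translates of a fundamental domain. Since $\G$ is infinite, $\cK^q_{w_{q+1}}=0$.
\end{proof}

The two weights differ by $a/2$. If the Lee class is not zero, this function is unbounded in both directions, and neither of the spaces $L^2_{w_q}$, $L^2_{w_{q+1}}$ contains the other.

\section{Examples}

The following examples show that a closed locally conformally Hessian manifold need not be convex or radiant, and need not have parallel volume or amenable holonomy. They are not used in the proofs.

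\subsection{Convex cones with a subspace removed}\label{excone}
Let $\Omega\subset\R^r$ be an open convex cone containing no line, and let $\G_0\subset GL_r(\R)$ act on it freely, properly and cocompactly. An example is the future light cone, with the product of a torsion-free cocompact lattice and a cyclic group of dilations. Let $p$ be the characteristic function of $\Omega$ raised to the power $-1/r$. It is homogeneous of degree $1$, its Hessian is negative definite on $\Ker dp$, and $p\circ\g=|\det\g|^{1/r}p$. For $\beta>0$ and $\alpha>1+\beta$ consider
\[
\varphi(y,c)=|y|^{\alpha}\,p(c)^{-\beta},\qquad (y,c)\in(\R^\ell\setminus0)\times\Omega,\quad\ell\ge2 .
\]
The function $s^\alpha p^{-\beta}$ of two positive variables has positive definite Hessian, increases with $s$ and decreases with $p$. It follows that $\nb d\varphi$ is positive definite. Both $\G_0$ and the dilation $y\mapsto2y$ multiply $\varphi$ by constants. The quotient $S^{\ell-1}\times S^1\times\Omega/\G_0$ is therefore locally conformally Hessian. It is not convex, has no parallel volume, and in the case of a light cone with $r\ge3$ its holonomy is not amenable.

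\subsection{A non-radiant example}
As in Inoue's construction of complex surfaces~\cite{Inoue}, choose a matrix in $SL_3(\Z)$ with a real eigenvalue $\lambda^{-1}\ne1$ and two non-real eigenvalues $\zeta,\bar\zeta$, so that $|\zeta|^2=\lambda$. On $\R_+\times\R\times\C$ let
\[
\varphi(y,x,z)=x^2/y-y^{1/3}+|z|^2 .
\]
Its Hessian is positive definite. The maps $(y,x,z)\mapsto(y,\,x+cy,\,z+v)$ change $\varphi$ by affine functions, and the map $(y,x,z)\mapsto(\lambda^3y,\lambda^2x,\zeta z)$ multiplies it by $\lambda$. Conjugation by the latter sends $(c,v)$ to $(\lambda^{-1}c,\zeta v)$, and so preserves a lattice in $\R\times\C$. The resulting group $\Z^3\rtimes\Z$ acts freely, properly and cocompactly. The quotient is a locally conformally Hessian $4$-manifold whose holonomy fixes no point.

\section{Change of weight and the vanishing theorem}

\subsection{Holomorphic families of morphisms}
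In this subsection $\G$ is any countable group.

\begin{lem}\label{liouville}
Let $A(z):H\to H'$, $z\in\C$, be a norm holomorphic family of morphisms of Hilbert $\G$-modules, and set $\kappa(z)=\dim_\G\Ker A(z)$. Assume that
\begin{enumerate}
\item each $A(z)$ is bounded below on a submodule whose orthogonal complement has finite $\G$-dimension;
\item $\kappa(z+it)=\kappa(z)$ for all $z\in\C$ and $t\in\R$.
\end{enumerate}
Then $\kappa$ is finite and constant.
\end{lem}

\begin{proof}
Fix $z_0$. Write $H=E\oplus F$, with $\dim_\G E<\infty$ and $A(z_0)$ bounded below on $F$. Let $\Pi$ be the orthogonal projection onto the closed submodule $A(z_0)F$. For $z$ in a small disc $U$ about $z_0$, the morphism $B(z)=\Pi A(z)|_F:F\to A(z_0)F$ is invertible. Then
\[
J(z)=\big(1-B(z)^{-1}\Pi A(z)\big)\big|_E
\]
is an isomorphism of $E$ onto $\Ker\Pi A(z)$. The holomorphic family $S(z)=A(z)J(z):E\to H'$ therefore satisfies
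\[
\kappa(z)=\dim_\G\Ker S(z),\qquad z\in U .
\]
After shrinking $U$ and multiplying $S$ by a constant, we may assume $\|S(z)\|\le1/2$.

For $0<\ve<1/2$ put $G=\ve+S^*S$. This operator acts on $E$, where $\Tr_\G$ is a finite trace. Writing $S'=dS/dz$, we have $\partial_z\Tr_\G\log G=\Tr_\G(G^{-1}S^*S')$, and hence
\[
\partial_{\bar z}\partial_z\,\Tr_\G\log G=\Tr_\G\big(G^{-1}S'^{\,*}\,(1-SG^{-1}S^*)\,S'\big)\ge0,
\]
because $\|SG^{-1}S^*\|\le1$. Thus the functions
\[
v_\ve(z)=\frac{\Tr_\G\log\big(\ve+S(z)^*S(z)\big)}{\log\ve}
\]
are superharmonic on $U$. They take values in $[0,\dim_\G E]$, and by the spectral theorem they converge pointwise to $\kappa$ as $\ve\to0$. By dominated convergence,
\begin{equation}\label{super}
\kappa(w)\ge\int_{\partial\Delta}\kappa\;d\omega_w ,\qquad w\in\Delta,
\end{equation}
for every disc or half-disc $\Delta$ with closure in $U$. Here $\omega_w$ is the harmonic measure of $\Delta$ at $w$.

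We claim that $\kappa$ is continuous at $z_0$. It is upper semicontinuous, being the infimum of the continuous functions $\Tr_\G(\ve G^{-1})$. For the other direction, let $\Delta$ be either half of a small disc centered at $z_0$, cut along its vertical diameter. By (2), $\kappa=\kappa(z_0)$ on this diameter. The harmonic measure of the diameter tends to $1$ as $w\to z_0$ in $\Delta$. Since $\kappa\ge0$, \eqref{super} gives $\liminf_{w\to z_0}\kappa(w)\ge\kappa(z_0)$.

As $z_0$ was arbitrary, $\kappa$ is continuous on $\C$, and by \eqref{super} it is superharmonic. A nonnegative superharmonic function on the plane is constant.
\end{proof}

\subsection{Independence of the weight}
We apply the lemma twice, in the general setting of \S\ref{weights}.

\begin{prop}\label{indep}
Let $X\to M$ be a Galois cover of a closed Riemannian manifold, with group $\G$, and let $f$ be a weight.
\begin{enumerate}
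\item If $T$ is a $\G$-invariant first order differential operator with injective principal symbol, then
\[
\dim_\G\{u\in L^2_f\,;\ Tu=0\}=\dim_\G\{u\in L^2\,;\ Tu=0\}.
\]
\item For every $q$ one has $\dim_\G\overline H{}^q_f=b_q^{(2)}(X;\G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The operators
\[
A(z)=e^{zf}\,T\,e^{-zf}=T-z\,[T,f]
\]
are $\G$-invariant, since the bundle map $[T,f]$ depends only on $df$. We regard them as morphisms $W^1\to L^2$, where $W^1$ is the Sobolev space with norm $\|v\|_1=\|(1+\Delta)^{1/2}v\|$ and $\Delta$ is the Bochner Laplacian of an invariant unitary connection. As the symbol is injective and $M$ is compact, there is an elliptic estimate
\begin{equation}\label{garding}
\|v\|_1\le C_z\big(\|A(z)v\|+\|v\|\big),\qquad v\in W^1 .
\end{equation}
Applying it to $\psi_Rv$, with cutoffs as in the proof of Proposition~\ref{two}, we see that every $L^2$ solution of $A(z)v=0$ lies in $W^1$. The two norms are equivalent on the space of solutions, so its $\G$-dimension may be computed in either of them.

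The spectral subspace of $\Delta$ for an interval $[0,N]$ has finite $\G$-dimension~\cite{Atiyah}. On its orthogonal complement $\|v\|\le(1+N)^{-1/2}\|v\|_1$. For $N$ large, \eqref{garding} shows that $A(z)$ is bounded below there. This is hypothesis (1) of Lemma~\ref{liouville}.

The dimension of a submodule of $L^2$ with orthogonal projection $Q$ is the ordinary trace of $1_{\mathcal F}\,Q\,1_{\mathcal F}$, where $\mathcal F$ is a fundamental domain. It does not change when $Q$ is conjugated by the function $e^{itf}$. As this function maps $\Ker A(z)$ onto $\Ker A(z+it)$, hypothesis (2) holds as well. Hence $\Ker A(0)$ and $\Ker A(1)$ have the same dimension, which is the assertion.

(2) Multiplication by $e^f$ identifies $\overline H{}^q_f$ with the reduced $L^2$-cohomology of the differential $d-df\wedge$. This is the reduced de Rham cohomology of $M$ with coefficients in a flat bundle of Hilbert $\G$-modules, namely the regular representation tensored with the character $e^{c}$, where $c=\pm c_f$ according to conventions. Shubin's de Rham theorem~\cite{Shubin} states that on a closed manifold the de Rham complex with coefficients in a flat bundle of finitely generated Hilbert modules is chain homotopy equivalent, by bounded morphisms, to the simplicial cochain complex with the same coefficients. The holonomy is not required to be unitary.

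Fix a triangulation of $M$ with $m_q$ simplices of dimension $q$. The coboundaries of $X$ are matrices over $\Z\G$. Let
\[
d_q(z):\ell^2(\G)^{m_q}\longrightarrow\ell^2(\G)^{m_{q+1}}
\]
be obtained from them by replacing each $\g$ with $e^{zc(\g)}\g$, and set $\kappa_q(z)=\dim_\G\Ker d_q(z)$. The substitution $\g\mapsto e^{itc(\g)}\g$ extends to a trace preserving automorphism of the group von Neumann algebra, so $\kappa_q(z+it)=\kappa_q(z)$. By Lemma~\ref{liouville}, each $\kappa_q$ is constant. Consequently
\[
\dim_\G\overline H{}^q_f=\kappa_q(1)+\kappa_{q-1}(1)-m_{q-1}
=\kappa_q(0)+\kappa_{q-1}(0)-m_{q-1}=b_q^{(2)}(X;\G).\qedhere
\]
\end{proof}

\subsection{Proof of the conjecture in the locally conformally Hessian case}

\begin{thm}\label{main}
Let $M$ be a closed locally conformally Hessian manifold of positive dimension, and let $X\to M$ be an admissible cover with group $\G$, for instance the universal cover. Then
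\[
b_q^{(2)}(X;\G)=0\qquad\text{for all }q .
\]
In particular $\chi(M)=0$.
\end{thm}

\begin{proof}
We have
\[
b^{(2)}_q(X;\G)=\dim_\G\overline H{}^q_{w_q}=\dim_\G\cK^q_{w_q}=\dim_\G\cK^q_{w_{q+1}}=0 .
\]
The first equality is Proposition~\ref{indep}(2). The second and the fourth are Proposition~\ref{two}. The third is Proposition~\ref{indep}(1), applied to the operator \eqref{T} and to each of the two weights. The last assertion follows from \eqref{euler}.
\end{proof}

The theorem also gives a vanishing statement for ordinary twisted cohomology.

\begin{cor}
Let $M$ be a closed locally conformally Hessian manifold with $b_1(M)>0$, and let $\G=H_1(M;\Z)/\mathrm{torsion}$. Then $H^*(M;\C_\rho)=0$ for all characters $\rho$ in a nonempty Zariski open subset of $\mathrm{Hom}(\G,\C^*)$.
\end{cor}

\begin{proof}
Every homomorphism $\pi_1(M)\to\R$ factors through $\G$, so the corresponding cover is admissible. For a free abelian group, the $L^2$-Betti numbers are the dimensions of homology over the fraction field of $\C\G$ \cite[Lemma 1.34]{Lueck}. These agree with the twisted Betti numbers at every $\rho$ where finitely many nonzero minors of the boundary matrices do not vanish.
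\end{proof}

\subsection{The case of surfaces}
For $n=2$ the Hessian hypothesis can be dropped, and one obtains another proof of Benz\'ecri's theorem~\cite{Benzecri}. Let $M$ be any closed affine surface and $X$ its universal cover. Take for $h=g$ the lift of an arbitrary metric, so that $a=0$.

For $q=1$ the functions \eqref{C} are constant, since they are scalar products of $2$-forms multiplied by $\det h$. Hence Proposition~\ref{bochner}(2) holds, and with it \eqref{cut} and the equality $\cK^1_{w_2}=0$. By Proposition~\ref{indep}(1), the operator $T$ on $1$-forms has no $L^2$ kernel. In this dimension $T$ is elliptic, and its index on $M$ is that of $(d,d^*)$, namely $-\chi(M)$. Atiyah's $L^2$-index theorem~\cite{Atiyah} then gives $\chi(M)\ge0$. As $\pi_1(M)$ is infinite, $\chi(M)=0$.

\subsection{Application to statistical manifolds of constant positive curvature}
A \emph{statistical structure} on a manifold $\Sigma$ is a pair $(g,D)$ formed by a Riemannian metric and a torsion-free connection such that $Dg$ is totally symmetric. It has \emph{constant curvature} $c$ if
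\[
R^D(Y,Z)W=c\,\big(g(Z,W)Y-g(Y,W)Z\big).
\]
Closed manifolds of constant negative curvature in this sense are properly convex projective manifolds; see Kobayashi and Ohno~\cite{KO}. For positive curvature, Opozda~\cite{Opozda} proved a Bochner vanishing theorem under the additional assumption that the structure is trace-free.

Without that assumption, closed manifolds of constant positive curvature can have large fundamental group. In \S\ref{excone}, the function $\varphi$ is convex and homogeneous of degree $\alpha-\beta>1$. The centroaffine structure of the hypersurface $\{\varphi=1\}$ is therefore statistical of constant positive curvature. It is preserved by $\G_0$, acting by
\[
(y,c)\mapsto\big(|\det\g|^{\beta/\alpha r}\,y,\ \g c\big),
\]
and the quotient is $S^{\ell-1}\times\Omega/\G_0$. We show that, apart from the spherical ones, all closed examples are $L^2$-acyclic.

\begin{thm}\label{stat}
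Let $\Sigma$ be a closed statistical manifold of constant positive curvature and of dimension $m\ge2$. Then either $\Sigma$ is diffeomorphic to a spherical space form, or all the $L^2$-Betti numbers of its universal cover vanish. In particular, if $\chi(\Sigma)\neq0$, then $m$ is even and $\Sigma$ is diffeomorphic to $S^m$ or $\R P^m$.
\end{thm}

\begin{proof}
After rescaling $g$ we may assume $c=1$. Let $n=m+1$ and $X=\wt\Sigma\times\R$, with coordinate $t$ on the second factor. For vector fields $Y,Z$ on $\wt\Sigma$ set
\[
\nb_YZ=D_YZ-g(Y,Z)\,\partial_t,\qquad \nb_Y\partial_t=\nb_{\partial_t}Y=Y,\qquad\nb_{\partial_t}\partial_t=\partial_t .
\]
This is the usual cone connection (cf.~\cite{Osipov}). It is torsion-free, and it is flat by the curvature identity and the symmetry of $Dg$. It is invariant under $\G=\pi_1(\Sigma)$ and under translations in $t$.

Since $\nb\partial_t=\mathrm{Id}$, the developing map $X\to\R^n$ can be normalized so that $\partial_t$ corresponds to the position vector. The holonomy is then linear, and radial projection gives an equivariant local diffeomorphism $\wt\Sigma\to S^m$. If $\G$ is finite, this map is a covering, hence a diffeomorphism, and the holonomy preserves a Euclidean norm. So $\Sigma$ is diffeomorphic to a spherical space form.

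Assume from now on that $\G$ is infinite. Then $b_0^{(2)}=b_m^{(2)}=0$. Fix $q$ with $1\le q\le m-1$, and put
\[
k=\frac{n}{n-q-1}>1 .
\]
The metric
\[
h=\nb d\,(e^{kt})=k\,e^{kt}\,\big(g+(k-1)\,dt^2\big)
\]
is Hessian. A parallel density on $X$ has the form $|dx|=e^{nt}\,\nu\,dt$, where $\nu$ is a density on $\wt\Sigma$ which $\G$ multiplies by constants. Thus $\vol_g=e^{2w}\nu$ defines a weight $w$ on $\wt\Sigma$, and
\begin{equation}\label{conemu}
\mu=\vol_h^2/|dx|=\mathrm{const}\cdot e^{n(k-1)t}\,e^{2w}\,\vol_g\,dt .
\end{equation}

Let $\eta\in L^2_w\Lambda^q(\wt\Sigma)$ be closed and orthogonal to $dC_c^\infty\Lambda^{q-1}$. Such forms are smooth, by elliptic regularity, and they represent $\overline H{}^q_w$. Let $u$ be the pull-back of $\eta$ to $X$. It is closed. If $v$ is a compactly supported $(q-1)$-form on $X$ and $v_t$ is its restriction to $\wt\Sigma\times\{t\}$, then $\langle dv,u\rangle_h$ is the product of $\langle dv_t,\eta\rangle_g$ with a function of $t$. By \eqref{conemu}, $\int_X\langle dv,u\rangle_h\,\mu=0$. Proposition~\ref{bochner}(1) now gives $Pu=0$.

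We apply \eqref{cut} with $\psi=\psi_R(y)\,\psi_0(t/R)$. Here $\psi_R$ are cutoffs on $\wt\Sigma$ as before, and $\psi_0\in C_c^\infty(\R)$ equals $1$ near $0$. The factor $|d\psi|_h^2\,|u|_h^2$ contributes $e^{-(q+1)kt}$. Our choice of $k$ means that $(q+1)k=n(k-1)$, so this cancels the exponential in \eqref{conemu}. The integral in $t$ runs over an interval of length $O(R)$, and therefore
\[
\int_X|\nb(\psi u)|_h^2\,\mu\le C\,R^{-2}\cdot R\,\|\eta\|^2_{L^2_w}\longrightarrow0 .
\]
Hence $\nb u=0$. On the other hand, $u$ is invariant under the flow of $\partial_t$ and $\nb\partial_t=\mathrm{Id}$, so $\nb_{\partial_t}u=-q\,u$. As $q\ge1$, we get $u=0$.

We have shown that $\overline H{}^q_w=0$, and Proposition~\ref{indep}(2) gives $b_q^{(2)}(\wt\Sigma;\G)=0$. The last assertion follows from \eqref{euler}, since odd-dimensional closed manifolds have Euler characteristic zero and the only even-dimensional spherical space forms are $S^m$ and $\R P^m$.
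\end{proof}

\begin{thebibliography}{99}

\bibitem{Akagawa} {\sc S. Akagawa}, Vanishing theorems of $L^2$-cohomology groups on Hessian manifolds, {\it Pacific J. Math.} {\bf 299} (2019).

\bibitem{Atiyah} {\sc M. F. Atiyah}, Elliptic operators, discrete groups and von Neumann algebras, {\it Ast\'erisque} {\bf 32--33} (1976), 43--72.

\bibitem{Benzecri} {\sc J.-P. Benz\'ecri}, Sur les vari\'et\'es localement affines et localement projectives, {\it Bull. Soc. Math. France} {\bf 88} (1960), 229--332.

\bibitem{BJ} {\sc J. Boschheidgen, A. Jaikin-Zapirain}, Twisted $\ell^2$-Betti numbers of sofic groups, preprint, 2022.

\bibitem{Brown} {\sc L. G. Brown}, Lidskii's theorem in the type II case, in: {\bf Geometric methods in operator algebras}, Pitman Res. Notes Math. Ser. 123, 1986, 1--35.

\bibitem{BG} {\sc M. Bucher, T. Gelander}, The generalized Chern conjecture for manifolds that are locally a product of surfaces, {\it Adv. Math.} {\bf 228} (2011), 1503--1542.

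\bibitem{Dodziuk} {\sc J. Dodziuk}, De Rham--Hodge theory for $L^2$-cohomology of infinite coverings, {\it Topology} {\bf 16} (1977), 157--165.

\bibitem{Fried} {\sc D. Fried}, Closed similarity manifolds, {\it Comment. Math. Helv.} {\bf 55} (1980), 576--582.

\bibitem{HT} {\sc M. Hirsch, W. Thurston}, Foliated bundles, invariant measures and flat manifolds, {\it Ann. of Math.} {\bf 101} (1975), 369--390.

\bibitem{Inoue} {\sc M. Inoue}, On surfaces of class $\mathrm{VII}_0$, {\it Invent. Math.} {\bf 24} (1974), 269--310.

\bibitem{KiSun} {\sc D. Kielak, B. Sun}, Agrarian and $\ell^2$-Betti numbers of locally indicable groups, with a twist, {\it Math. Ann.} {\bf 390} (2024).

\bibitem{Klingler} {\sc B. Klingler}, Chern's conjecture for special affine manifolds, {\it Ann. of Math.} {\bf 186} (2017), 69--95.

\bibitem{KO} {\sc S. Kobayashi, Y. Ohno}, On a constant curvature statistical manifold, arXiv:2008.13394.

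\bibitem{KS} {\sc B. Kostant, D. Sullivan}, The Euler characteristic of an affine space form is zero, {\it Bull. Amer. Math. Soc.} {\bf 81} (1975), 937--938.

\bibitem{Koszul} {\sc J.-L. Koszul}, D\'eformations de connexions localement plates, {\it Ann. Inst. Fourier} {\bf 18} (1968), 103--114.

\bibitem{Liu} {\sc H. Liu}, On compact Hessian manifolds, arXiv:2509.01176.

\bibitem{Lueck} {\sc W. L\"uck}, {\bf $L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer-Verlag, Berlin, 2002.

\bibitem{Twist} {\sc W. L\"uck}, Twisting $L^2$-invariants with finite-dimensional representations, {\it J. Topol. Anal.} {\bf 10} (2018), 723--816.

\bibitem{Milnor} {\sc J. Milnor}, On the existence of a connection with curvature zero, {\it Comment. Math. Helv.} {\bf 32} (1958), 215--223.

\bibitem{Opozda} {\sc B. Opozda}, Bochner's technique for statistical structures, arXiv:1504.06307.

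\bibitem{Osipov} {\sc P. Osipov}, Locally conformally Hessian and statistical manifolds, arXiv:2209.02357.

\bibitem{Shima} {\sc H. Shima}, Vanishing theorems for compact Hessian manifolds, {\it Ann. Inst. Fourier} {\bf 36} (1986), 183--205.

\bibitem{Shubin} {\sc M. Shubin}, De Rham theorem for extended $L^2$-cohomology, in: {\bf Voronezh Winter Mathematical Schools}, Amer. Math. Soc. Transl. Ser. 2, 184, 1998, 217--231.

\bibitem{Smillie} {\sc J. Smillie}, Flat manifolds with non-zero Euler characteristics, {\it Comment. Math. Helv.} {\bf 52} (1977), 453--455.

\bibitem{Tamburelli} {\sc A. Tamburelli}, Euler characteristic and flat cohomology of convex projective $4$-manifolds, arXiv:2610.31085.

\end{thebibliography}
\end{document}
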